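\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\abs#1{\left\vert #1 \right\vert}
\def\norm#1{\left\Vert #1 \right\Vert}
\def\secref#1{\S\ref{#1}}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\Qa{\Q^{\mathrm{alg}}}
\def\cO{{\mathcal O}} \def\Ob{\overline{\cO}} \def\cQ{{\mathcal Q}}
\def\e{\varepsilon}
\def\Sing{\operatorname{Sing}}
\def\mult{\operatorname{mult}}
\def\vol{\operatorname{vol}}

\begin{document}

\title[Zero counting and constructible orbits]{Zero counting and
  constructible orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini proved that if a polynomial vector field with algebraic
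  coefficients has constructible orbits, then a polynomial of degree
  $d$ has $O(d^{2\kappa(m+1)}\log d)$ isolated zeros on a fixed compact
  piece of a trajectory. Here $m$ is the dimension of the ambient
  variety and $\kappa$ is the dimension of the Zariski closure of the
  trajectory.

  We give a short proof, which also lowers the exponent to
  $\kappa(2m-1)$. It compares an upper and a lower bound for one
  determinant. A specialization argument and the box principle take the
  place of the Gr\"obner bases and the elimination theory of the
  original proof.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Throughout the paper we work with a vector field on $\C^n$ of the form
\begin{equation}
  \xi=\sum_{i=1}^n \xi_i(x)\frac{\partial}{\partial x_i},
  \qquad \xi_i\in\Qa[x_1,\ldots,x_n],
\end{equation}
and write $\Sing\xi$ for the set where it vanishes. The \emph{orbit}
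$\cO_p$ is the leaf through $p$ of the foliation defined by $\xi$, or
$\{p\}$ if $p\in\Sing\xi$. Its Zariski closure is written $\Ob_p$. A
variety is \emph{invariant} if it contains the orbit of each of its
points. The next two notions come from Binyamini's paper~\cite{bin:zero}.

\begin{Def}
  The field $\xi$ has \emph{constructible orbits} in an invariant
  $\Qa$-variety $V\subset\C^n$ if the set
  \begin{equation}\label{eq:E}
    E:=\{(p,q)\in V\times V: q\in\Ob_p\}
  \end{equation}
  is constructible over $\Qa$.
\end{Def}

We write $\bar D_\eta=\{\abs z\le\eta\}$, and $D,\bar D$ for the open
and closed unit discs. A function is called holomorphic on a closed
disc if it is holomorphic near that disc.

\begin{Def}
  A \emph{parametrized trajectory} in $V$ is a holomorphic map
  $\phi:\bar D\to V$ such that $\xi\circ\phi\not\equiv0$ and such that
  $\phi'(z)$ and $\xi(\phi(z))$ are linearly dependent for all $z$. We
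  write $\kappa(\phi)$ for the dimension of the Zariski closure of
  $\phi(\bar D)$.
\end{Def}

Such a map may pass through singular points of $\xi$. Our aim is to
prove the following theorem.

\begin{Thm}\label{thm:main}
  Let $V$ be an invariant $\Qa$-variety of dimension $m$ in which $\xi$
  has constructible orbits. Let $\phi$ be a parametrized trajectory in
  $V$ and put $\kappa=\kappa(\phi)$. There is a constant $C_\phi$ such
  that for every $d\ge2$ and every $P\in\C[x_1,\ldots,x_n]$ with
  $\deg P\le d$ and $P\circ\phi\not\equiv0$,
  \begin{equation}
    \#\{z\in\bar D: P(\phi(z))=0\}\le C_\phi\, d^{\kappa(2m-1)}\log d,
  \end{equation}
  where zeros are counted with multiplicity.
\end{Thm}

This implies the main result of \cite{bin:zero}, Theorem~1 there, in
which the exponent is $2\kappa(m+1)$. (The restriction $d\ge2$ is
implicit in that statement, as $\log1=0$.) The hypothesis is verified
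in \cite{bin:zero} for linear systems, for planar fields, and for
equations attached to the $j$-function.

For arbitrary polynomial fields, Novikov and Yakovenko \cite{ny} gave
bounds that are explicit but not polynomial in $d$. Comte and Yomdin
\cite{cy} gave polynomial bounds for trajectories through a rational
point; see also Gasbarri \cite{gasbarri}. Binyamini \cite{bin:fol}
later treated leaves of higher dimension. Recently Binyamini and Salant
\cite{bs} used Nesterenko's elimination theory to reach the optimal
exponent under a global form of the D-property. The estimates of
\cite{bin:fol,bs} are stated for equations over number fields and
depend on their heights, whereas $P$ in Theorem~\ref{thm:main} has
arbitrary complex coefficients.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Say that $x_1,\ldots,x_\kappa$ are algebraically independent along
$\phi$. A dimension count replaces $P$ by a polynomial $Q$ of degree
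$O(d)$ in these variables alone. We fix a point $p$ of the trajectory
such that $\Q(p)$ has transcendence degree $r\le m-1$. We then form the
matrix of derivatives $\xi^kx^\alpha(p)$, where $x^\alpha$ runs over
the monomials of degree $O(d)$ in $x_1,\ldots,x_\kappa$ and
$k=O(d^\kappa)$. Its maximal minors are estimated in two ways.

If $Q\circ\phi$ has $N$ zeros, then every multiple of $Q$ vanishes at
these zeros too. After a unitary change of basis, such multiples fill a
fixed proportion of the columns. By the Schwarz lemma, every minor is
therefore at most $\exp(-cNd^\kappa+O(d^{2\kappa}\log d))$.

On the other hand, the minors lie in a fixed finitely generated
$\Q$-algebra $R\subset\C$. Constructibility and a multiplicity estimate
show that they generate the unit ideal of $R$. An inequality of
Liouville type then shows that one of them is at least
$\exp(-O(d^{2\kappa(r+1)}\log d))$. Hence
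$N=O(d^{\kappa(2r+1)}\log d)$.

The idea of combining these minors with a multiplicity estimate and an
arithmetic lower bound is due to Binyamini \cite{bin:zero}. As in that
paper, we quote the multiplicity estimate, which concerns only the
order of vanishing at a single point. Everything else is proved below
from textbook facts. Passing from $P$ to $Q$, and working in the ring
$R$, removes three steps of \cite{bin:zero}: the degree bounds for the
ideals of orbit closures, the stratification by Gr\"obner diagrams, and
the Galois descent to $\Q$.

It also leaves us needing only the case of Brownawell's diophantine
\L ojasiewicz inequality \cite{brownawell} in which there are no common
zeros. This case is known, but we give it a short proof by the box
principle, with no heights or absolute values of ideals. That proof
rests on the finite projection from Jelonek's effective Nullstellensatz
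\cite{jelonek}, which D'Andrea, Krick and Sombra \cite{dks} have already
used to bound heights. Our upper bound for the minors follows the
interpolation determinant method of Bombieri--Pila \cite{bp} and
Laurent \cite{laurent}.

\section{Preliminaries on trajectories}
\label{sec:prelim}

Let $\xi,V,\phi$ be as in Theorem~\ref{thm:main}. If $\kappa=0$ then
$\phi$ is constant and $P\circ\phi$ has no zeros, so we assume
$\kappa\ge1$. Constants in $O(\cdot)$ may depend on $\xi,V,\phi$ and on
choices made once and for all, but never on $d$ or $P$. We put
$\delta=\max_i\deg\xi_i$.

Write $\phi=(\phi_1,\ldots,\phi_n)$. The ring
$\C[\phi_1,\ldots,\phi_n]$ is a domain, and it is the coordinate ring
of the Zariski closure of $\phi(\bar D)$. We may thus number the
coordinates so that $\phi_1,\ldots,\phi_\kappa$ are algebraically
independent over $\C$. Set
\begin{equation}
  \cQ_d:=\{Q\in\C[x_1,\ldots,x_\kappa]:\deg Q\le d\},
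  \qquad \dim\cQ_d=\tbinom{d+\kappa}{\kappa}.
\end{equation}

\subsection{Reduction to $\kappa$ variables}

The following is the familiar device of taking a norm.

\begin{Lem}\label{lem:reduce}
  If $\deg P\le d$ and $P\circ\phi\not\equiv0$, then there is a nonzero
  $Q\in\cQ_{O(d)}$ such that $(Q\circ\phi)/(P\circ\phi)$ is holomorphic
  on $\bar D$.
\end{Lem}
\begin{proof}
  The Hilbert function of a variety of dimension $\kappa$ grows like a
  $\kappa$-th power. So there is a constant $c$ such that, for all
  $\nu\ge1$, the polynomials of degree at most $\nu$ composed with
  $\phi$ span a space of dimension at most $c\nu^\kappa$. Fix an integer
  $J\ge c(\kappa+1)^\kappa$ and consider the polynomials
  \begin{equation*}
    x_1^{\alpha_1}\cdots x_\kappa^{\alpha_\kappa}P^j,
    \qquad 0\le\alpha_i\le Jd,\quad 0\le j\le J.
  \end{equation*}
  This family has more than $J(Jd)^\kappa$ members, each of degree at
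  most $(\kappa+1)Jd$. Hence there is a relation
  $\sum_j(Q_j\circ\phi)(P\circ\phi)^j=0$ with $Q_j\in\cQ_{\kappa Jd}$
  not all zero. Take the least $j$ with $Q_j\ne0$, divide the relation
  by $(P\circ\phi)^{j+1}$, and put $Q=Q_j$.
\end{proof}

\subsection{The multiplicity estimate}

For $q\notin\Sing\xi$, let $\mult_qP$ be the least $k$ with
$\xi^kP(q)\ne0$. This is the order of vanishing of $P$ along the
trajectory through $q$, and it is finite unless $P$ vanishes on
$\cO_q$. Bounds for it go back to Nesterenko \cite{nesterenko} and
Gabrielov \cite{gabrielov}. We use a version in terms of Newton
polytopes. Let $\Delta_x$ be the standard simplex, and let $\Delta(P)$
and $\Delta(\xi)$ be the Newton polytopes of $P$ and $\xi$. Of the
latter we need only that $\Delta(\xi)\subset[-1,\delta]^n$.

\begin{Thm}[{\cite[Corollary~2]{bin:morse}}]\label{thm:mult}
  Let $\xi$ be any polynomial vector field on $\C^n$ and let
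  $q\in(\C^*)^n\setminus\Sing\xi$. If $(n-1)\Delta_x\subset\Delta(P)$
  and $\mult_qP$ is finite, then
  \begin{equation}\label{eq:mult}
    \mult_qP\le 2^{n+1}n!\,
    \vol\bigl(\Delta(P)+(n-1)\Delta(\xi)+\Delta_x\bigr).
  \end{equation}
\end{Thm}

Call a point $q\in\C^n$ \emph{free} if no nonzero polynomial in
$x_1,\ldots,x_\kappa$ vanishes on $\cO_q$. Since $\kappa\ge1$, a free
point is not singular.

\begin{Cor}\label{cor:mult}
  There is an integer $C_1=C_1(n,\delta)$ such that
  $\mult_qQ\le C_1d^\kappa$ for every free point $q$, every $d\ge1$ and
  every nonzero $Q\in\cQ_d$.
\end{Cor}
\begin{proof}
  Translations preserve $\cQ_d$ and $\delta$. After a generic
  translation we have $q\in(\C^*)^n$ and $Q(0)\ne0$, and
  $L=1+x_1+\cdots+x_n$ is nonzero at $q$. Then $P=L^{n-1}Q$ has the
  same finite multiplicity as $Q$, and
  $\Delta(P)=(n-1)\Delta_x+\Delta(Q)$ contains $(n-1)\Delta_x$. The
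  polytope in~\eqref{eq:mult} fits in a box with $\kappa$ sides of
  length $d+C$ and $n-\kappa$ sides of length $C$, where
  $C=C(n,\delta)$.
\end{proof}

\subsection{The base point and its specializations}
\label{sec:base}

The function $\phi_1$ is non-constant, hence open, and $\xi\circ\phi$
has finitely many zeros in $D$. So we can fix $z_0\in D$ such that
$p:=\phi(z_0)$ is not singular and $\phi_1(z_0)$ is algebraic. Let $r$
be the transcendence degree of $\Q(p)$. The smallest $\Qa$-variety
$W\subset V$ containing $\phi(\bar D)$ is irreducible, and $x_1$ is not
constant on it. Thus $W\cap\{x_1=\phi_1(z_0)\}$ is a $\Qa$-variety of
dimension less than $m$. It contains $p$, so
\begin{equation}\label{eq:r}
  r\le m-1.
\end{equation}

Let $\gamma$ be the local solution of $\dot\gamma=\xi(\gamma)$ with
$\gamma(0)=p$. Near $z_0$ we have $\phi'=u'\cdot(\xi\circ\phi)$ for a
non-constant holomorphic function $u$ with $u(z_0)=0$, and therefore
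$\phi=\gamma\circ u$. A polynomial vanishing on $\cO_p$ thus vanishes
along $\phi$, so $p$ is free. Moreover $u$ is open, so for some
$\tau>0$ the map $\gamma$ is holomorphic on $\bar D_\tau$ and
\begin{equation}\label{eq:gamma}
  \gamma(\bar D_\tau)\subset\phi(D).
\end{equation}

The hypothesis of constructible orbits is used only in the next lemma.

\begin{Lem}\label{lem:special}
  There are a number field $K\subset\C$ containing the coefficients of
  $\xi$, and $g\in K[x_1,\ldots,x_n]$ with $g(p)\ne0$, such that
  $\sigma(p)$ is free for every homomorphism of $K$-algebras
  $\sigma:K[p,1/g(p)]\to\C$.
\end{Lem}
\begin{proof}
  A point $q\in V$ is free exactly when the projection of $\Ob_q$ to
  $\C^\kappa$ has dimension $\kappa$. These projections are the fibers
  of the image of $E$ in $V\times\C^\kappa$, and by Chevalley's theorem
  this image is constructible over $\Qa$. Fiber dimension is a
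  constructible function, so the free points of $V$ form a
  constructible set over $\Qa$.

  Consequently $p$ lies in a set $\{f_1=\cdots=f_k=0,\ g\ne0\}$
  consisting of free points, where the $f_i$ and $g$ have algebraic
  coefficients. Let $K$ be generated by these coefficients and those of
  $\xi$. Then $f_i(\sigma(p))=\sigma(f_i(p))=0$, and
  $g(\sigma(p))=\sigma(g(p))$ is nonzero because $g(p)$ is a unit.
\end{proof}

\section{Diophantine estimates}
\label{sec:dioph}

In \secref{sec:heights} and \secref{sec:liouville} we let
$\theta\in\C^l$ be any fixed point, $R=\Q[\theta]\subset\C$, and $r$
the transcendence degree of $R$. The implied constants there depend
only on $\theta$.

\subsection{Heights}
\label{sec:heights}

For a polynomial $F$ with integer coefficients, let $\norm F$ be the
sum of their absolute values. This norm is submultiplicative. If
$F\ne0$ has degree at most $B$ in each of its $k$ variables and $G$
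divides $F$ over $\Z$, then
\begin{equation}\label{eq:mahler}
  \norm G\le 2^{kB}\norm F.
\end{equation}
Indeed, the Mahler measure $\mathrm M$ is multiplicative and is at
least $1$ on nonzero integer polynomials, so that
$2^{-kB}\norm G\le\mathrm M(G)\le\mathrm M(F)\le\norm F$; see
\cite{mahler}.

For an integer $\nu\ge1$ and a real number $h\ge\nu$ we put
\begin{equation}
  R(\nu,h):=\{F(\theta): F\in\Z[y_1,\ldots,y_l],\ \deg F\le\nu,\
  \norm F\le\exp h\}.
\end{equation}

\begin{Lem}\label{lem:count}
  We have $\log\#R(\nu,h)=O(\nu^rh)$.
\end{Lem}
\begin{proof}
  Fix a transcendence basis $v=(v_1,\ldots,v_r)$ of $\Q(\theta)$ and a
  basis of $\Q(\theta)$ over $\Q(v)$. Multiplication by $\theta_i$ has
  a matrix $T_i/b$, where $b\ne0$ and the entries of $T_i$ lie in
  $\Z[v]$. The number $F(\theta)$ is determined by the matrix
  $b^\nu F(T_1/b,\ldots,T_l/b)$. Its entries are polynomials in $\Z[v]$
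  of degree $O(\nu)$ and norm at most $\exp(h+O(\nu))$. So this matrix
  is described by $O(\nu^r)$ integers of absolute value at most
  $\exp(O(h))$.
\end{proof}

\subsection{A Liouville inequality for the unit ideal}
\label{sec:liouville}

\begin{Thm}\label{thm:liouville}
  Suppose that $a_1,\ldots,a_s\in R(\nu,h)$ generate the unit ideal of
  $R$, and that $\log s\le h$. Then
  \begin{equation}
    \log\max_i\abs{a_i}\ge -O(\nu^rh).
  \end{equation}
\end{Thm}
\begin{proof}
  Let $t$ be an indeterminate. If $\sum b_ia_i=1$ with $b_i\in R$, then
  $t=\sum b_i\cdot ta_i$. Hence the $\Q$-algebra $R[t]$ is generated by
  \begin{equation}\label{eq:gens}
    \theta_1,\ldots,\theta_l,\ ta_1,\ldots,ta_s.
  \end{equation}
  We shall find an equation of integral dependence for $t$ in terms of
  these generators, and then set $t=1/\max_i\abs{a_i}$.

  \emph{Step 1: Noether normalization.} Write $a_i=F_i(\theta)$ as in
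  the definition of $R(\nu,h)$. Let $Y\subset\C^l$ be the smallest
  $\Q$-variety containing $\theta$; it has pure dimension $r$. Since
  \eqref{eq:gens} generate $R[t]$, the map
  $(y,t)\mapsto(y,tF_1(y),\ldots,tF_s(y))$ embeds $Y\times\C$ as a
  closed subvariety $X\subset\C^{l+s}$, whose coordinate ring over $\Q$
  is $R[t]$. By Bezout's theorem
  $\deg X\le\Lambda:=(\nu+1)^{r+1}\deg Y$, and $\log\Lambda=O(h)$.

  The part at infinity of the projective closure of $X$ has pure
  dimension $r$ and degree at most $\Lambda$. Given at most $\Lambda$
  points of projective space, some linear form with coefficients in
  $\{0,\ldots,\Lambda\}$ vanishes at none of them, because the product
  of its values is a nonzero polynomial of degree at most $\Lambda$ in
  the coefficients. Taking one point on each irreducible component, we
  get a hyperplane section that lowers the dimension and does not raise
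  the degree. After $r+1$ such steps we have forms
  $\ell_0,\ldots,\ell_r$ with no common zero on $X$ at infinity. The
  projection $(\ell_0,\ldots,\ell_r):X\to\C^{r+1}$ is then finite. In
  other words, $R[t]$ is integral over $\Q[\psi_0,\ldots,\psi_r]$,
  where
  \begin{equation*}
    \psi_j:=\ell_j(\theta_1,\ldots,\theta_l,ta_1,\ldots,ta_s).
  \end{equation*}
  Each $\psi_j$ has degree at most one in $t$, with coefficients in
  $R(\nu,O(h))$.

  \emph{Step 2: the box principle.} For an integer $B\ge1$, consider
  the polynomials $\Phi\in\Z[w_0,\ldots,w_r,t]$ of degree less than $B$
  in each variable, with coefficients between $0$ and $\exp(Bh)$. There
  are at least $\exp(B^{r+3}h)$ of them. Each $\Phi(\psi,t)\in R[t]$
  has degree $O(B)$ in $t$ and coefficients in $R(O(B\nu),O(Bh))$. By
  Lemma~\ref{lem:count}, the number of such elements of $R[t]$ is at
  most
  \begin{equation*}
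    \exp\bigl(O(B\cdot(B\nu)^r\cdot Bh)\bigr)
    =\exp\bigl(O(\nu^rB^{r+2}h)\bigr),
  \end{equation*}
  with a constant independent of $B$. Take for $B$ a large constant
  multiple of $\nu^r$. Then two of the polynomials give the same
  element. Their difference is a polynomial $\Phi\ne0$ with
  $\Phi(\psi,t)=0$ and $\log\norm\Phi=O(Bh)$.

  \emph{Step 3: the minimal polynomial.} As $R[t]$ has transcendence
  degree $r+1$, the $\psi_j$ are algebraically independent. So
  $\Q[\psi]$ is integrally closed, and it contains the coefficients of
  the minimal polynomial of $t$ over $\Q(\psi)$. Scale that polynomial
  to a primitive integer polynomial
  \begin{equation*}
    \Psi(w,t)=c_0t^k+c_1(w)t^{k-1}+\cdots+c_k(w),
    \qquad c_0\in\Z\setminus\{0\}.
  \end{equation*}
  By Gauss's lemma $\Psi$ divides $\Phi$ over $\Z$. Hence
  $\deg\Psi=O(B)$, and \eqref{eq:mahler} gives $\log\norm\Psi=O(Bh)$.

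  Now put $\e=\max_i\abs{a_i}>0$ and substitute $t=1/\e$ in the
  identity $\Psi(\psi,t)=0$, which holds in $R[t]\subset\C[t]$. Since
  $\abs{a_i/\e}\le1$, the $\psi_j$ become complex numbers of modulus at
  most $\Lambda(s+\sum\abs{\theta_i})\le\exp(O(h))$. At these values
  $\sum_{i\ge1}\abs{c_i(\psi)}\le\exp(O(Bh))$, while $\abs{c_0}\ge1$.
  The root $1/\e$ therefore satisfies
  $\log(1/\e)\le O(Bh)=O(\nu^rh)$.
\end{proof}

\subsection{A lower bound for the minors}
\label{sec:minors}

We return to the notation of \secref{sec:prelim}. For $d\ge2$ put
\begin{equation}
  \rho:=\dim\cQ_{2d},\qquad \mu:=C_1(2d)^\kappa,
\end{equation}
so that $\rho,\mu=O(d^\kappa)$. Let $A=(\xi^kx^\alpha)$ be the
$(\mu+1)\times\rho$ matrix with rows indexed by $0\le k\le\mu$ and
columns indexed by the monomials $x^\alpha\in\cQ_{2d}$. Its entries
are polynomials over $K$, and $A(q)$ is the matrix of the map
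\begin{equation*}
  \cQ_{2d}\to\C^{\mu+1},\qquad Q\mapsto(Q(q),\xi Q(q),\ldots,\xi^\mu Q(q)).
\end{equation*}
By Corollary~\ref{cor:mult}, $A(q)$ has rank $\rho$ at every free point
$q$. A \emph{minor} will mean a $\rho\times\rho$ minor of $A$.

\begin{Prop}\label{prop:lower}
  Some minor $M$ satisfies
  $\log\abs{M(p)}\ge-O(d^{2\kappa(r+1)}\log d)$.
\end{Prop}
\begin{proof}
  Take $K$ and $g$ from Lemma~\ref{lem:special}. Let $\theta$ list the
  coordinates of $p$, the coefficients of $\xi$, the number $1/g(p)$,
  and a generator of $K$. Then $R=\Q[\theta]=K[p,1/g(p)]$ has
  transcendence degree $r$, and it does not depend on $d$.

  The numbers $M(p)$ generate the unit ideal of $R$. If not, they lie
  in a maximal ideal. Its residue field is a finite extension of $K$,
  so the ideal is the kernel of a homomorphism of $K$-algebras
  $\sigma:R\to\C$. Then every minor vanishes at $\sigma(p)$. This is
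  impossible, since $\sigma(p)$ is free by Lemma~\ref{lem:special}.

  To bound heights, regard the coefficients of $\xi$ as indeterminates.
  Applying $\xi$ to an integer polynomial $F$ in these indeterminates
  and $x$ raises the degree by at most $\delta$, and multiplies the
  norm by at most $O(\deg F)$. So the entries of $A(p)$ lie in
  $R(O(\mu),O(\mu\log\mu))$. Expanding the determinants, we find that
  the numbers $M(p)$ lie in $R(\nu,h)$ with
  \begin{equation*}
    \nu=O(\rho\mu)=O(d^{2\kappa}),\qquad
    h=O(\rho\mu\log\mu)=O(d^{2\kappa}\log d).
  \end{equation*}
  There are at most $2^{\mu+1}$ minors, so Theorem~\ref{thm:liouville}
  applies and gives the result.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{An upper bound for the minors}

Fix $\eta>1$ such that $\phi$ is holomorphic on $\bar D_\eta$. The
Blaschke factors $\eta(z-a)/(\eta^2-\bar az)$ have modulus $1$ on
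$\abs z=\eta$, and modulus at most some $\lambda\in(0,1)$ when
$z,a\in\bar D$. Dividing by such factors gives the Schwarz lemma in the
following form: if $f$ is holomorphic on $\bar D_\eta$ and has at least
$N$ zeros in $\bar D$, counted with multiplicity, then
\begin{equation}\label{eq:schwarz}
  \max_{\bar D}\abs f\le\lambda^N\max_{\bar D_\eta}\abs f.
\end{equation}

\begin{Prop}\label{prop:upper}
  Let $Q\in\cQ_d$ be nonzero and let $N$ be the number of zeros of
  $Q\circ\phi$ in $\bar D$, counted with multiplicity. Then every minor
  $M$ satisfies
  \begin{equation}
    \log\abs{M(p)}\le-cNd^\kappa+O(d^{2\kappa}\log d),
    \qquad c:=\frac{\log(1/\lambda)}{\kappa!}.
  \end{equation}
\end{Prop}
\begin{proof}
  Give $\cQ_{2d}$ the Hermitian product in which the monomials are
  orthonormal. The subspace $Q\cdot\cQ_d$ has dimension
  $\rho'\ge d^\kappa/\kappa!$. Choose an orthonormal basis
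  $G_1,\ldots,G_\rho$ of $\cQ_{2d}$ whose first $\rho'$ members lie in
  this subspace. The change of basis is unitary, so if
  $k_1,\ldots,k_\rho$ are the rows of $M$ then
  \begin{equation*}
    \abs{M(p)}=\bigl|\det\bigl(\xi^{k_i}G_j(p)\bigr)_{i,j}\bigr|.
  \end{equation*}
  Since $\xi^kG_j(p)=(G_j\circ\gamma)^{(k)}(0)$, Cauchy's inequality
  and \eqref{eq:gamma} give
  \begin{equation*}
    \abs{\xi^kG_j(p)}\le k!\,\tau^{-k}\max_{\bar D}\abs{G_j\circ\phi}.
  \end{equation*}
  The coefficients of $G_j$ have modulus at most $1$, so
  $\abs{G_j\circ\phi}\le\exp(O(d))$ on $\bar D_\eta$. Thus every entry
  of the determinant has modulus at most $\exp(O(\mu\log\mu))$. For
  $j\le\rho'$ the function $G_j\circ\phi$ has at least $N$ zeros in
  $\bar D$, and by \eqref{eq:schwarz} the bound for column $j$ improves
  by the factor $\lambda^N$. Expanding the determinant, we obtain
  \begin{equation*}
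    \abs{M(p)}\le\rho!\,\lambda^{N\rho'}\exp(O(\rho\mu\log\mu)).
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:reduce} we may replace $P$ by a nonzero
  $Q\in\cQ_d$, at the cost of multiplying $d$ by a constant. Let $N$ be
  the number of zeros of $Q\circ\phi$ in $\bar D$. Applying
  Proposition~\ref{prop:upper} to the minor of
  Proposition~\ref{prop:lower}, we get
  $cNd^\kappa\le O(d^{2\kappa(r+1)}\log d)$, that is,
  \begin{equation}\label{eq:final}
    N=O(d^{\kappa(2r+1)}\log d).
  \end{equation}
  By \eqref{eq:r} we have $2r+1\le 2m-1$, and the theorem follows.
\end{proof}

\subsection{Concluding remarks}

The choice of $z_0$ served only to ensure \eqref{eq:r}. The bound
\eqref{eq:final} holds for any non-singular point $p\in\phi(D)$, with
$r$ the transcendence degree of $\Q(p)$.

If $p$ is algebraic, Lemma~\ref{lem:special} holds with no assumption
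on the orbits: take $g=1$ and let $K$ contain the coordinates of $p$.
In this case, which includes the one considered in \cite{cy}, the bound
becomes $O(d^\kappa\log d)$. This is optimal up to the logarithm, since
for any $\dim\cQ_d-1$ points of $\bar D$ there is a nonzero $Q\in\cQ_d$
such that $Q\circ\phi$ vanishes at all of them.

\end{document}
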